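# Velocity averaging with measurable coefficients: the $L^1$ endpoint and the $L^2$ threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove strong compactness of velocity averages for equations of arbitrary anisotropic order with measurable, non-degenerate coefficients. The fluxes need only be equi-integrable, and the source may contain full-order derivatives of sequences that are compact in $L^1$. For transport, ultraparabolic and dissipative fractional equations, the solutions also need only be equi-integrable. For general symbols an $L^2$ bound on the solutions suffices, and we show that bounds in every $L^p$, $p<2$, do not. We also show that non-degeneracy is necessary, and that equi-integrability of the fluxes cannot be weakened to boundedness in $L^1$.

## 1. Introduction

### 1.1. Known results

Let $V\subset\mathbb R^{d'}$ be open. We study solutions $u_n(x,v)$, $(x,v)\in\mathbb R^d\times V$, of
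$$\sum_{k=1}^N P_k(D)\big(a_k(x,v)u_n\big)=\partial_v^\kappa G_n, \tag{1}$$
where the $P_k(D)$ are Fourier multipliers in $x$. The question is whether the averages $u_n^\rho=\int u_n(\cdot,v)\rho(v)\,dv$ are strongly compact. Put
$$A(x,v,\xi)=\sum_k a_k(x,v)P_k(\xi),\qquad \Sigma(x,v)=\{\xi:A(x,v,\xi)=0\}.$$
The standard non-degeneracy condition is the following.

**(ND)** For a.e. $x$ and every $\xi\ne0$, we have $A(x,v,\xi)\neq0$ for a.e. $v$.

The best results I know for rough coefficients are these.

* Lazar and Mitrović [LM1, Theorem 7], extending Gérard [G], treat $P_k(D)=\partial_{x_k}^{\alpha_k}$ and $u_n$ bounded in $L^2_vL^s_x\cap L^2$, $s\ge2$. The coefficients are continuous in $x$ if $s=2$, and lie in $L^2_vL^q_x$ with $2/s+1/q=1$ if $s>2$.
* In [LM2] they allow $u_n$ bounded in $L^p$ and $a_k\in L^{p'}_vL^q_x$ with $1/p+1/q<1$. For $p<2$ they replace (ND) by ellipticity for a.e. $(x,v)$. They leave open the case of fluxes $a_ku_n$ that are merely bounded in $L^1$.
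* Erceg, Mišur and Mitrović [EMM] treat degenerate parabolic equations with $x$-independent diffusion, for $p>2$ and $1/p+1/q<1$.
* Erceg, Karlsen and Mitrović [EKM1] reach all $p>1$ under (ND) for first-order equations. They assume a drift in $L^q$ with $1/p+1/q<1$, and $G_n$ compact in $W^{-1,t}$ for some $t>1$. They leave second-order equations for future work.

All of these need fluxes that are better than integrable in $x$. For $x$-independent transport, the theorem of Perthame and Souganidis [PS] on sources with a full derivative requires $p>1$, while the $L^1$ theorems of [GLPS, GS] concern sources bounded in $L^1$. The quantitative results of [EKM2, AGV] require regularity of the coefficients in $x$.

### 1.2. Setting

Fix $\alpha_1,\dots,\alpha_d>0$ and put $\delta_t\xi=(t^{1/\alpha_1}\xi_1,\dots,t^{1/\alpha_d}\xi_d)$. Let $\mathbb S$ be the unit sphere. Each $\xi\neq0$ can be written uniquely as $\xi=\delta_{r(\xi)}\xi^\circ$ with $\xi^\circ\in\mathbb S$. The function $r$ is smooth away from $0$, and $r\circ\delta_t=tr$.

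We write $\hat k(\xi)=\int e^{-2\pi ix\cdot\xi}k(x)\,dx$. Let $\mathcal W$ be the algebra of all $\hat k$ such that $\int(1+|x|)^\gamma|k|<\infty$ for some $\gamma\in(0,1]$. Write $m\in\mathcal W_{\rm loc}$ if $\eta m\in\mathcal W$ for all $\eta\in C_c^\infty(\mathbb R^d\setminus0)$.

A *symbol of degree* $\sigma>0$ is a function $P\in\mathcal W_{\rm loc}$ with $P\circ\delta_t=t^\sigma P$ and $P(0)=0$. A symbol of degree $0$ is, by convention, a constant. Homogeneous functions of positive degree that are smooth away from $0$ are symbols. So are the monomials $\prod_i(2\pi i\xi_i)^{\beta_i}$ with real $\beta_i\geq0$, of degree $\sum\beta_i/\alpha_i$. Indeed, for $\eta\in C_c^\infty(\mathbb R)$ and $\beta>0$, the Fourier transform of $\eta(s)s_\pm^\beta$ is $O(|x|^{-1-\beta})$.

**Throughout, the $P_k$ are symbols of degree $1$, and the $a_k:\mathbb R^d\times V\to\mathbb C$ are Borel functions.** This includes all the operators of [LM1, Theorem 7].

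Fix $\chi=\chi_0(r)$, where $\chi_0$ is smooth, non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\psi_j=\chi\circ\delta_{2^{-j}}-\chi\circ\delta_{2^{1-j}}$. Let $X$ be the space of Radon measures $f$ with
$$\|f\|_X=\sup_x|f|(B(x,1))<\infty .$$
It contains every $L^q(\mathbb R^d)$. For $f\in X$ and $P$ of degree $\sigma>0$, set
$$P(D)f=\sum_{j\in\mathbb Z}(\psi_jP)^\vee*f.$$
Since $\|(\psi_jP)^\vee\|_1=C2^{j\sigma}$ and the $j$-th term has frequencies in $\{r\approx 2^j\}$, the series converges in $\mathcal S'$, uniformly on bounded subsets of $X$. This extends the usual definition. On bounded subsets of $X$, the operator $P(D)$ is sequentially continuous for distributional convergence.

We allow fluxes $f_{k,n}$ slightly more general than $a_ku_n$.

**(H1)** The sequences $(u_n)$ and $(f_{k,n})_n$ are locally equi-integrable on $\mathbb R^d\times V$, that is, relatively weakly compact in $L^1$ of each compact set. Moreover, $f_{k,n}-a_ku_n\to0$ locally in measure.

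**(H2)** For each $\rho\in C_c^\infty(V)$, the sequences $(f_{k,n}^\rho)_n$ are bounded in $X$, and
$$\sum_kP_k(D)f^\rho_{k,n}=\sum_{l}Q_l(D)g_{l,n}. \tag{2}$$
Here the $Q_l$ are finitely many symbols of degrees $\sigma_l\in[0,1]$. Each sequence $(g_{l,n})_n$ is bounded in $X$, and is relatively compact in $L^1_{\rm loc}$ if $\sigma_l=1$. The $Q_l$ and $g_{l,n}$ may depend on $\rho$.

Thus the source may contain any number of $v$-derivatives. Also, (H1) permits $f_{k,n}=a_{k,n}u_n$ with $a_{k,n}\to a_k$ a.e.

### 1.3. Results

Call a set *flat* if it is a finite union of linear subspaces, each invariant under the dilations $\delta_t$.

**Theorem 1.** *Assume (ND), (H1), (H2), and one of the following:*

*(a) $(u_n)$ is bounded in $L^2_{\rm loc}(\mathbb R^d\times V)$;*

*(b) $\Sigma(x,v)$ is flat for a.e. $(x,v)$.*

*Then $(u_n^\rho)$ is relatively compact in $L^1_{\rm loc}(\mathbb R^d)$ for every compactly supported $\rho\in L^\infty(V)$.*

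Condition (b) is automatic for the following operators, whose coefficients may depend measurably on $(x,v)$.

* Transport operators $\operatorname{div}_x(au)$.
* Ultraparabolic operators $\sum_{k\le l}\partial_k(a_ku)-\sum_{j,k>l}\partial_j\partial_k(B_{jk}u)$, with $a$ real and $B$ real, symmetric and positive semidefinite. Here $\Sigma=a^\perp\times\ker B$.
* Fractional operators $\sum_k\partial_k^{\alpha_k}(a_ku)$ (principal branch), with $0<\alpha_k\le2$, $a_k$ real and $a_k\cos(\pi\alpha_k/2)\ge0$. Taking real and then imaginary parts shows that $\Sigma$ is given by $a_k\xi_k=0$ for $\alpha_k\ne1$, together with $\sum_{\alpha_k=1}a_k\xi_k=0$.

If all symbols are polynomials, the theorem also holds for equations on an open set $\Omega\subset\mathbb R^d$, with local bounds in place of bounds in $X$. To see this, multiply by a cut-off; Leibniz' rule only adds terms of degree less than $1$ to (2). Outside $\Omega$, set $a(x,\cdot)=a(x_0,\cdot)$ for a typical $x_0\in\Omega$.

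**Corollary 2.** *Let $1<p,s\le\infty$ and $1\le q,t\le\infty$, with*
$$1/s+1/q\le1 .$$
*Let $u_n$ be bounded in $L^p_vL^s_x$, tend to $0$ in distributions, and solve (1) with $a_k\in L^{p'}_vL^q_x$. Suppose that $G_n=\sum_lQ_l(D)g_{l,n}$, with finitely many symbols of degree at most $1$ and $g_{l,n}\to0$ in $L^1_{\rm loc}(V;L^t_x)$. Assume (ND), and either $p,s\ge2$ or (b). Then $u_n^\rho\to0$ in $L^{\tilde s}_{\rm loc}$ for all $1\le\tilde s<s$ and all compactly supported $\rho\in L^{p'}(V)$.*

The sources of [LM1] have this form, with $t=s'$, by the Hahn–Banach theorem. For $s>2$ the corollary therefore contains [LM1, Theorem 7], and replaces $2/s+1/q=1$ by $1/s+1/q\le1$.

For $s=2$ it removes the continuity of the coefficients, with convergence for $\tilde s<2$. One cannot take $\tilde s=2$ when non-degeneracy is assumed only for a.e. $x$. For example, let $d=1$, $V=(0,1)$, $a=\min(|x|,1)$ and $u_n=\sqrt n\,1_{(0,1/n)}(x)$, so that $au_n\to0$ in $L^2$.

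**Theorem 3 (sharpness).**

*(i) For any $P_k$ and $a_k$ violating (ND), there is a uniformly bounded sequence satisfying (H1) and (H2), with $f_{k,n}=a_ku_n$, for which the conclusion of Theorem 1 fails.*

*(ii) There are a drift $a$ on $\mathbb R^2\times(0,1)$ satisfying (ND) and functions $|u_n|\le1$ with the following properties: $au_n$ is bounded in $L^\infty_v(X)$; $\operatorname{div}_x(au_n)=\partial_{x_2}g_n$ with $g_n\to0$ uniformly; and the conclusion fails.*

*(iii) There are a real, positively $1$-homogeneous $P\in C^\infty(\mathbb R^2\setminus0)$ and $a\in C^\infty([0,1];\mathbb C)$ such that $A=P(\xi)-a(v)|\xi|$ satisfies (ND), but the conclusion fails for a sequence of exact solutions of $A(v,D)u_n=0$ with*
$$\sup_{n,v,y}\|u_n(\cdot,v)\|_{L^p(B(y,1))}<\infty\quad\text{for every }p<2 .$$

**What is new.** Theorem 1 reaches the Hölder endpoint, including the pairs $(u_n,a)\in L^2\times L^2$ and $L^\infty\times L^1$. It contains the deterministic theorem of [EKM1], and extends it to equi-integrable solutions and to sources compact in $W^{-1,1}$. As far as I know, this is new even for $x$-independent drifts. For heterogeneous ultraparabolic and fractional equations under (ND), the range $1<p<2$ is already new. Theorem 3(ii) answers negatively the case left open in [LM2]. Theorem 3(iii) shows that the exponent $2$ in (a) is sharp in our class of symbols.

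**What is not covered.** The symbol in (iii) is not a sum of monomials. I do not decide the case $p<2$ for particular non-flat operators such as $\partial_tu+\partial_x^3(au)$. The type-changing equations of [EMM] are not homogeneous under one family of dilations, and their result is not subsumed here.

**Method.** As in [LM2, EKM1], we pair $u_n$ with a bounded function of its average. We use only the H-measure [G, T] of this bounded sequence, and freeze the coefficients at a Lebesgue point in $(x,v)$. Weak-type estimates then give convergence in measure away from $\Sigma$, in the spirit of [DR]. We upgrade this with a Calderón–Zygmund decomposition, following an idea of Bourgain [B]; see [CDM] for a related endpoint div–curl lemma. The key point is Lemma 5: a flat set has arbitrarily thin conic cut-offs with uniformly bounded Hörmander constants.

## 2. Multipliers

Let $\mathcal M$ be the set of $m\in\mathcal W_{\rm loc}$ such that $m\circ\delta_L=m$ for some $L\in\{2,4,8,\dots\}$. It is an algebra of bounded functions, and it contains
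$$R_k:=P_k/r.$$

Put $\Pi(y,s)=y+\delta_s[-1,1]^d$ and $\epsilon=\min_i1/\alpha_i$. Let $H(m)$ be the least constant such that
$$\int_{\Pi(y,2s)^c}|m(D)b|\le H(m)\|b\|_1$$
for all $y,s$ and all $b\in L^2$ with mean zero and support in $\Pi(y,s)$.

For $k\in L^1$, let $\omega_k(s)$ be the corresponding constant for convolution with $k$ at the single scale $s$. The mean-zero condition gives
$$\omega_k(s)\le\sup_{y\in\Pi(0,s)}\|k(\cdot-y)-k\|_1\le2\|k\|_1. \tag{3}$$
For $s\ge1$, the distance from $\Pi(0,s)$ to $\Pi(0,2s)^c$ is at least $cs^\epsilon$. Hence
$$\omega_k(s)\le Cs^{-\gamma\epsilon}\int|x|^\gamma|k|\qquad(s\ge1). \tag{4}$$
If $\hat k$ has compact support away from $0$, scaling gives
$$H\Big(\sum_{j\in\mathbb Z}\hat k\circ\delta_{L^{-j}}\Big)\le\sup_{s>0}\sum_{j\in\mathbb Z}\omega_k(L^js). \tag{5}$$

**Lemma 4.** *Let $m\in\mathcal M$. Then $\sup_j\|(\psi_jm)^\vee\|_1<\infty$, $H(m)<\infty$, and $m(D)$ extends to a bounded operator $L^1\to L^{1,\infty}$.*

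*Moreover, let $w\in L^1$, $\lambda>0$ and $\tau=\int(|w|-\lambda)_+$. There are a decomposition $w=g+b$ and a set $O$, with $b=0$ outside $O$, such that*
$$\|g\|_2^2\le C\lambda\|w\|_1,\quad\|b\|_1\le4\tau,\quad|O|\le C\tau/\lambda,\quad\int_{O^c}|m(D)b|\le4H(m)\tau. \tag{6}$$
*The decomposition, $O$ and $C$ do not depend on $m$.*

*Proof.* The norms $\|(\psi_jm)^\vee\|_1$ are finite and periodic in $j$. Next, $m=\sum_j\hat k\circ\delta_{L^{-j}}$ with $\hat k=(\chi\circ\delta_{1/L}-\chi)m\in\mathcal W$. Since $\hat k$ has compact support, $\nabla k\in L^1$. So (3) gives $\omega_k(s)\le Cs^\epsilon$ for $s\le1$. Together with (4) and (5), this shows $H(m)<\infty$.

Consider the nested dyadic grids of rectangles with sides $2^{\lfloor j/\alpha_i\rfloor}$, $j\in\mathbb Z$. Let $I$ range over the maximal rectangles on which the mean of $|w|$ exceeds $2\lambda$, and let $O'$ be their union. Then
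$$2\lambda|O'|\le\int_{O'}|w|\le\tau+\lambda|O'|,$$
so $|O'|\le\tau/\lambda$ and $\int_{O'}|w|\le2\tau$.

Put $b=\sum_I(w-w_I)1_I$, where $w_I$ is the mean on $I$, and $g=w-b$. The volume ratio of a rectangle to its children is bounded, so $|g|\le C\lambda$. Also $\|g\|_1\le\|w\|_1$. Each $I$ lies in a box $\Pi(y_I,s_I)$ of comparable volume. Set $O=\bigcup_I\Pi(y_I,2s_I)$.

This proves the first three bounds in (6), and the fourth when $w\in L^1\cap L^2$. Chebyshev's inequality then gives the weak type $(1,1)$ estimate. The fourth bound for general $w$ follows by approximating $b$ in $L^1$ by finite sums of mean-zero $L^2$ functions on the rectangles $I$, and using Fatou's lemma. ∎

**Lemma 5.** *Let $P$ be a symbol of degree $1$ with zero set $\Sigma$. Let $U\subset\mathbb S$ be an open neighbourhood of $\Sigma\cap\mathbb S$. There is $m_U\in\mathcal M$ such that:*

1. *$0\le m_U\le1$, and $m_U(\xi)=0$ if $\xi^\circ\notin U$;*
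2. *$1-m_U=\tilde m\,P/r$ for some $\tilde m\in\mathcal M$;*
3. *if $\Sigma$ is flat, then $H(m_U)\le C_\Sigma$, with $C_\Sigma$ independent of $U$.*

*Proof.* We construct $m_U$ so that $m_U(\xi)=1$ when $\xi^\circ$ lies in some neighbourhood of $\Sigma\cap\mathbb S$. Property 2 then follows from Wiener's lemma for polynomially weighted algebras [RS]: if $f\in\mathcal W$ has no zero on a compact set $K$, then $fh=1$ on $K$ for some $h\in\mathcal W$. Indeed, apply this to a cut-off of $P/r$ and $K=\operatorname{supp}(\eta(1-m_U))$, where $\eta\in C_c^\infty(\mathbb R^d\setminus0)$. It shows that $\tilde m=(1-m_U)r/P$, extended by zero on $\Sigma$, lies in $\mathcal W_{\rm loc}$, and hence in $\mathcal M$.

If $\Sigma$ is not flat, take for $m_U$ a smooth cut-off function of $\xi^\circ$.

Now let $\Sigma=\bigcup_i\Sigma_i$ be flat, and let $\pi_i$ be the orthogonal projection onto $\Sigma_i^\perp$. The dilations are symmetric and preserve $\Sigma_i$, so they commute with $\pi_i$. Put
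$$\varrho=\min_i r\circ\pi_i,\qquad\mu=1-\prod_i(1-\chi\circ\pi_i).$$
The function $\varrho$ is continuous, homogeneous of degree $1$, and vanishes exactly on $\Sigma$. We have $0\le\mu\le1$, with $\mu=1$ on $\{\varrho\le1\}$ and $\mu=0$ on $\{\varrho\ge2\}$. Each $\chi\circ\pi_i$ is the Fourier transform of a measure with a Schwartz density on $\Sigma_i^\perp$. Hence $\mu^\vee$ is a finite measure with finite first moment.

For $L$ a power of $2$, define
$$\beta=\chi\circ\delta_{L^{-2}}-\chi\circ\delta_{L^{-1}},\qquad\hat k=\beta\mu,\qquad m_U=\sum_{j\in\mathbb Z}\hat k\circ\delta_{L^{-j}}.$$
The function $\beta$ is nonnegative and supported in $\{L\le r\le2L^2\}$, and $\sum_j\beta\circ\delta_{L^{-j}}=1$ away from $0$. Therefore $m_U\in\mathcal M$, $0\le m_U\le1$, and
$$m_U=1\ \text{ on }\{\varrho\le r/(2L^2)\},\qquad m_U=0\ \text{ on }\{\varrho\ge2r/L\}.$$
So property 1 holds for large $L$.

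Since $k=\beta^\vee*\mu^\vee$, we have, uniformly in $L\geq 2$,
$$\int(1+|x|)|k|\le C,\qquad\|k(\cdot-y)-k\|_1\le C|\delta_{L^2}y|.$$
By (3) and (4),
$$\omega_k(s)\le C\min\{(L^2s)^\epsilon,\,1,\,s^{-\epsilon}\}.$$
At most three of the numbers $L^js$ lie in $[L^{-2},1]$. The other terms in (5) are bounded by two geometric series of ratio at most $2^{-\epsilon}$. This proves property 3. ∎

## 3. Localising the equation

**Lemma 6.** *Let $F_{k,n}$ be bounded in $X$ and tend weakly to $0$ in $L^1_{\rm loc}$. Suppose that $\sum_kP_k(D)F_{k,n}=\sum_lQ_l(D)g_{l,n}$, with a right-hand side as in (H2). Then, for all $\theta\in C_c^\infty(\mathbb R^d)$ and $m\in\mathcal M$,*
$$\sum_k(mR_k)(D)(\theta F_{k,n})\to0\quad\text{in measure on }\mathbb R^d .$$

*Proof.* It suffices to show that every subsequence has a further subsequence with this property. So we may assume that $g_{l,n}\to g_l$ in distributions, and in $L^1_{\rm loc}$ when $\sigma_l=1$. In the limit, $\sum_lQ_l(D)g_l=0$. Subtracting, we may assume $g_l=0$.

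Move the terms with $\sigma_l=1$ to the left, regarding $(Q_l,-g_{l,n})$ as further pairs $(P_k,F_{k,n})$. Their contribution to the conclusion tends to $0$ in measure by Lemma 4. We may therefore assume that all $\sigma_l<1$.

For $j\ge1$ put
$$K_{jk}=(\psi_jR_k)^\vee,\qquad h_{j,n}=\sum_kK_{jk}*(\theta F_{k,n}).$$
Convolving the equation with $(\psi_j/r)^\vee$ and multiplying by $\theta$ gives
$$h_{j,n}=\theta\sum_l(\psi_jQ_l/r)^\vee*g_{l,n}+\sum_k\big(K_{jk}*(\theta F_{k,n})-\theta\,(K_{jk}*F_{k,n})\big).$$
The first sum has $L^1$ norm at most $C\sum_l2^{-j(1-\sigma_l)}$. The $k$-th term of the second has $L^1$ norm at most
$$\iint|K_{jk}(y)|\,|\theta(z)-\theta(z+y)|\,|F_{k,n}(z)|\,dz\,dy\le C\int|K_{jk}(y)|\min(1,|y|)\,dy\le C2^{-j\gamma\epsilon}$$
for some $\gamma>0$. Thus $\|h_{j,n}\|_1\le C2^{-cj}$ with $c>0$, uniformly in $n$.

For fixed $j$ we have $\|h_{j,n}\|_1\to0$. Indeed, the functions $\theta F_{k,n}$ are weakly null in $L^1$ and have a common compact support, and $K_{jk}$ can be approximated in $L^1$ by kernels in $C_c$. It follows that $\sum_{j\ge1}\|h_{j,n}\|_1\to0$.

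With $\tilde\psi_j=\psi_{j-1}+\psi_j+\psi_{j+1}$, define
$$z_n=\sum_{j\ge1}(\tilde\psi_jm)^\vee*h_{j,n},\qquad\hat y_n=\chi m\sum_kR_k\widehat{\theta F_{k,n}}.$$
Then $z_n\to0$ in $L^1$ by Lemma 4, and $y_n\to0$ in $L^2$ by dominated convergence. Also
$$\sum_kmR_k\widehat{\theta F_{k,n}}=\hat y_n+\hat z_n .$$
Hence $\sum_k(mR_k)(D)(\theta F_{k,n})=y_n+z_n$ a.e. To justify this, mollify $\theta F_{k,n}$, $y_n$ and $z_n$, apply Plancherel's theorem, and pass to the limit in measure using the weak-type bound. The lemma follows. ∎

## 4. Proof of Theorem 1

**Step 1: reduction.** Suppose that $(u_n^{\rho_0})$ is not relatively compact in $L^1(K)$, for some compact $K$ and some bounded, compactly supported $\rho_0$. Choose a subsequence whose averages have mutual distances at least $c_0>0$ in $L^1(K)$, and along which $u_n$ and $f_{k,n}$ converge weakly in $L^1_{\rm loc}$. Taking consecutive differences preserves all hypotheses. So we may assume
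$$u_n\rightharpoonup0,\qquad f_{k,n}\rightharpoonup0,\qquad\|u_n^{\rho_0}\|_{L^1(K)}\ge c_0 .$$

Passing to a subsequence, let $\phi_n(x)$ be $1_K\operatorname{sgn}u_n^{\rho_0}$ minus its weak-$*$ limit. Then $|\phi_n|\le2$, $\phi_n\rightharpoonup0$, and
$$\iint\rho_0\,u_n\overline{\phi_n}\,dx\,dv=\|u_n^{\rho_0}\|_{L^1(K)}+o(1).$$
We may assume that $u_n\overline{\phi_n}\rightharpoonup F$ in $L^1_{\rm loc}(\mathbb R^d\times V)$. We obtain a contradiction by proving that $F=0$ a.e.

**Step 2: the H-measure of $\phi_n$.** We use the existence theorem for anisotropic H-measures [LM1, Theorem 6], identifying the manifold used there with $\mathbb S$ along the dilation orbits. Along a subsequence, it gives a finite measure $\nu\ge0$ on $\mathbb R^d\times\mathbb S$ such that
$$\lim_n\int\psi(\xi^\circ)|\widehat{\theta\phi_n}(\xi)|^2d\xi=\int|\theta(x)|^2\psi(\xi)\,d\nu(x,\xi) \tag{7}$$
for all $\theta\in C_c(\mathbb R^d)$ and $\psi\in C(\mathbb S)$.

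Taking $\psi=1$ shows that the $x$-marginal of $\nu$ is at most $4\,dx$. Hence $d\nu=d\nu_x(\xi)\,dx$ with $\nu_x(\mathbb S)\le4$. By Tonelli's theorem and (ND), for a.e. $x$,
$$\int_V\nu_x(\Sigma(x,v)\cap\mathbb S)\,dv=\int_{\mathbb S}|\{v:A(x,v,\xi)=0\}|\,d\nu_x(\xi)=0. \tag{8}$$

**Step 3: choice of a point.** Along a further subsequence,
$$(|u_n|-\lambda)_+\rightharpoonup\tau_\lambda\quad\text{in }L^1_{\rm loc},\qquad\lambda=0,1,2,\dots$$
By equi-integrability, $\tau_\lambda\downarrow0$ a.e. In case (a), we also assume that $|u_n|^2$ converges weakly-$*$ to a Radon measure $\Gamma$.

For every $c\in\mathbb C$ we have
$$|f_{k,n}-cu_n|\rightharpoonup|a_k-c|\,\tau_0\quad\text{in }L^1_{\rm loc}. \tag{9}$$
Indeed, on the part of a compact set where $|a_k|\le M$, Vitali's theorem gives $f_{k,n}-a_ku_n\to0$ in $L^1$, so (9) holds there. Since the left side of (9) is locally equi-integrable, we can let $M\to\infty$. In particular, $a_k\tau_0\in L^1_{\rm loc}$.

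Almost every point $z_0=(x_0,v_0)$ has the following properties.

* It is a Lebesgue point of $F$, of every $\tau_\lambda$ and of every $a_k\tau_0$, and $\tau_\lambda(z_0)\to0$.
* The point $x_0$ is a Lebesgue point of $x\mapsto\int\psi\,d\nu_x$ for every $\psi\in C(\mathbb S)$. Here we use the separability of $C(\mathbb S)$.
* With $\Sigma=\Sigma(z_0)$, we have $\nu_{x_0}(\Sigma\cap\mathbb S)=0$, by (8).
* In case (a), $\Gamma$ has finite upper density at $z_0$. In case (b), $\Sigma$ is flat.

Fix such a point, and put $c_k=a_k(z_0)$ and $P=\sum_kc_kP_k$. We show that $F(z_0)=0$.

**Step 4: freezing the coefficients.** Fix smooth functions $\theta$ and $\rho$, supported in the unit balls of $\mathbb R^d$ and $\mathbb R^{d'}$, with $0\le\theta\le1$, $\theta\not\equiv0$, $\rho\ge0$ and $\int\rho=1$. For small $h>0$ put
$$\theta_h=\theta\Big(\frac{x-x_0}h\Big),\qquad\rho_h=h^{-d'}\rho\Big(\frac{v-v_0}h\Big),$$
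$$w=\theta_hu_n^{\rho_h},\qquad\varphi=\theta_h\phi_n,\qquad e_k=c_kw-\theta_hf_{k,n}^{\rho_h}.$$

For a nonnegative quantity $Y$ depending on $h$ and $n$, write
$$[Y]=\limsup_{h\to0}\ \limsup_{n\to\infty}\ h^{-d}\,Y .$$
This is subadditive, and $[\sqrt{YY'}]\le\sqrt{[Y][Y']}$ when both factors are finite. The choice of $z_0$, (9) and Jensen's inequality give
$$\Big[\Big|\int w\overline\varphi\Big|\Big]=|F(z_0)|\int\theta^2,\qquad\big[\|e_k\|_1\big]=0,\qquad\Big[\int(|w|-\lambda)_+\Big]\le C\tau_\lambda(z_0). \tag{10}$$
For the middle identity, note that $z_0$ is a Lebesgue point of $(a_k-c_k)\tau_0$ with value $0$. In case (a), we also have $[\|w\|_2^2]<\infty$.

Let $U$ be an open neighbourhood of $\Sigma\cap\mathbb S$, and take $m=m_U$ and $\tilde m$ from Lemma 5. Apply (7) to continuous functions $\psi\ge1_{\overline U}$ and take the infimum over $\psi$. This gives
$$\big[\|m(D)\varphi\|_2^2\big]\le C\nu_{x_0}(\overline U). \tag{11}$$
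The right side can be made arbitrarily small by the choice of $U$.

Put $T=(1-m)(D)$. Since $1-m=\sum_kc_k\tilde mR_k$,
$$Tw=\sum_k(\tilde mR_k)(D)\big(\theta_hf_{k,n}^{\rho_h}\big)+\sum_k(\tilde mR_k)(D)e_k .$$
For fixed $h$, the first sum tends to $0$ in measure by Lemma 6. The second has $L^{1,\infty}$ quasi-norm at most $C_U\sum_k\|e_k\|_1$, with $C_U$ independent of $h$ and $n$. By (10),
$$\big[\,|\{|Tw|>t\}|\,\big]=0\qquad\text{for every }t>0. \tag{12}$$

**Step 5: conclusion.** In case (a), put $g=w$, $b=0$ and $O=\emptyset$. In case (b), take the decomposition of Lemma 4 at an integer height $\lambda\ge1$. In both cases $g\in L^1\cap L^2$, and
$$\int w\overline\varphi=\int b\overline\varphi+\int g\,\overline{m(D)\varphi}+\int Tg\,\overline\varphi .$$

Let $E=O\cup\{|Tw|>t\}$. On $E$ we use the Cauchy–Schwarz inequality and $\|Tg\|_2\le\|g\|_2$. Outside $E$ we have $b=0$, so
$$|Tg|=|Tw-Tb|\le t+|m(D)b|.$$
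Since $|\varphi|\le2$ and $\varphi$ is supported in $B(x_0,h)$, we obtain
$$\Big|\int w\overline\varphi\Big|\le2\|b\|_1+\|g\|_2\|m(D)\varphi\|_2+2|E|^{1/2}\|g\|_2+Cth^d+2\int_{O^c}|m(D)b|. \tag{13}$$
Apply $[\,\cdot\,]$, use (10)–(12), and let $t\to0$.

In case (a) we get
$$|F(z_0)|\le C\,[\|w\|_2^2]^{1/2}\,\nu_{x_0}(\overline U)^{1/2}.$$
Shrinking $U$ gives $F(z_0)=0$.

In case (b), (6) gives $[\|g\|_2^2]\le C\lambda\tau_0(z_0)$ and $[|E|]\le C\tau_\lambda(z_0)/\lambda$. Therefore
$$|F(z_0)|\le C\Big((1+H(m_U))\,\tau_\lambda(z_0)+\sqrt{\tau_0(z_0)\tau_\lambda(z_0)}+\sqrt{\lambda\,\tau_0(z_0)\,\nu_{x_0}(\overline U)}\Big),$$
with $C$ independent of $U$ and $\lambda$. By Lemma 5, $H(m_U)\le C_\Sigma$. So we may first shrink $U$, which removes the last term, and then let $\lambda\to\infty$. This gives $F(z_0)=0$ and proves Theorem 1. ∎

**Proof of Corollary 2.** Since $p,s>1$, the sequence $u_n$ is locally equi-integrable. Since $q\ge s'$, we have $a_k\in L_v^{p'}L_x^{s'}$ locally. For measurable subsets $E$ of a fixed compact set,
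$$\int_E|a_ku_n|\le C\|a_k1_E\|_{L_v^{p'}L_x^{s'}}.$$
The right side tends to $0$ as $|E|\to0$, because $p',s'<\infty$. So (H1) holds with $f_{k,n}=a_ku_n$.

By Hölder's inequality, $f_{k,n}^\rho$ is bounded in $L^e\subset X$, where $1/e=1/s+1/q$. Testing (1) with $\rho$ gives (H2). Theorem 1 now yields $u_n^\rho\to0$ in $L^1_{\rm loc}$ for bounded $\rho$. Since $\|u_n^\rho\|_s\le C\|\rho\|_{p'}$, interpolation and density finish the proof. ∎

## 5. Proof of Theorem 3

Write $e(s)=e^{2\pi is}$.

### (i) Non-degeneracy is necessary

The set of $(x,\xi)\in\mathbb R^d\times\mathbb S$ with $|\{v:A(x,v,\xi)=0\}|>0$ is Borel. Its projection $Y$ to $\mathbb R^d$ is Lebesgue measurable, and the Jankov–von Neumann theorem [K, Theorem 18.1] gives a Lebesgue measurable selection $\xi(x)$ on $Y$. If (ND) fails, then $|Y|>0$. So there is a compact set $Z\subset Y\times V$ of positive measure on which $A(x,v,\xi(x))=0$ and the $a_k$ are bounded.

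Choose measurable maps $\xi_n:Y\to\mathbb S$ with finite range that converge uniformly to $\xi$. Set
$$u_{n,t}=1_Z\,e(x\cdot\delta_t\xi_n(x)),\qquad g_{n,t}=\sum_kR_k(D)(a_ku_{n,t}).$$
Then $\sum_kP_k(D)(a_ku_{n,t})=r(D)g_{n,t}$.

For $f\in L^2$ and $\omega\in\mathbb S$, dominated convergence gives, as $t\to\infty$,
$$\big\|(R_k(D)-R_k(\omega))\big(f\,e(x\cdot\delta_t\omega)\big)\big\|_2^2=\int|R_k(\omega+\delta_{1/t}\eta)-R_k(\omega)|^2|\hat f(\eta)|^2d\eta\to0 .$$
Apply this on each level set of $\xi_n$ and integrate in $v$. We get
$$\lim_{t\to\infty}\|g_{n,t}\|_{L^2_{x,v}}=\|1_ZA(x,v,\xi_n(x))\|_{L^2_{x,v}},$$
and the right side tends to $0$ as $n\to\infty$. By the Riemann–Lebesgue lemma, $u_{n,t}\rightharpoonup0$ as $t\to\infty$.

We can therefore choose $t_n$ so that $u_n=u_{n,t_n}\rightharpoonup0$ and $g_{n,t_n}\to0$ in $L^2$. Then (H1) and (H2) hold. If $\rho=1$ on the projection of $Z$ to $V$, then
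$$|u_n^\rho(x)|=|\{v:(x,v)\in Z\}|$$
is a fixed nonzero function, while $u_n^\rho\rightharpoonup0$. So no subsequence converges strongly. ∎

### (ii) Bounded fluxes do not suffice

Let $W:\mathbb R\to[1,\infty)$ be a Borel function that is integrable on no interval. For example, enumerate the rationals as $(q_j)$ and take $1+\sum_j8^{-j}|s-q_j|^{-1}$, redefined as $1$ on the null set where it is infinite. Put
$$a(x,v)=W(x_2-vx_1)\,(1,v).$$
This drift satisfies (ND).

In each interval $I=[j/n^2,(j+1)/n^2)$ choose a subset of $I\cap\{W>n\}$ on which $W$ has integral $|I|$. Let $E_n$ be the union of these subsets, and put
$$H_n(s)=\int_0^s(1-W1_{E_n}).$$
Then $|E_n\cap I|\le|I|/n$, $|H_n|\le n^{-2}$ and $\int_I|H_n'|\le2|I|$. Define
$$u_n=\cos(nx_1)\,\big(W^{-1}-1_{E_n}\big)(x_2-vx_1).$$

We have $|u_n|\le1$, and $au_n=(1,v)\cos(nx_1)H_n'(x_2-vx_1)$ is bounded in $L_v^\infty(X)$. Moreover,
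$$\operatorname{div}_x(au_n)=\partial_{x_2}g_n,\qquad g_n=-n\sin(nx_1)H_n(x_2-vx_1),\qquad|g_n|\le1/n .$$
Finally, in $L^1_{\rm loc}$,
$$u_n^\rho=\cos(nx_1)\int\frac{\rho(v)\,dv}{W(x_2-vx_1)}+o(1).$$
For nonzero $\rho\ge0$ this has no convergent subsequence. ∎

### (iii) The exponent 2 is sharp

**Step 1: building blocks.** *For $1\le p<2$ and $\eta>0$ there are $h:\mathbb T\to\{\pm1\}$ and trigonometric polynomials $f^0,f^1$ with disjoint spectra such that $\|f^\iota-h\|_{L^p(\mathbb T)}\le\eta$ for $\iota=0,1$.*

Let $q\equiv1\pmod4$ be prime, and let $\ell$ be the Legendre symbol modulo $q$. By Gauss' formula, for $x\in\mathbb Z/q$,
$$F^\pm(x):=q^{-1/2}\sum_{k=1}^{q-1}(\ell(k)\pm1)\,e(kx/q)=\ell(x)\pm\big(q^{1/2}1_{x=0}-q^{-1/2}\big).$$
These two functions have disjoint spectra in $\mathbb Z/q$. The function $y\mapsto e(k\lfloor qy\rfloor/q)$ has spectrum in $k+q\mathbb Z$. So the step functions $F^\pm(\lfloor qy\rfloor)$ have disjoint spectra in $\mathbb Z$.

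Let $h(y)=\ell(\lfloor qy\rfloor)$, with the value $0$ replaced by $1$. Both step functions are within $O(q^{1/2-1/p})$ of $h$ in $L^p$. Take $q$ large, and then take Fejér means.

**Step 2: products.** Apply Step 1 with $p_j=2-1/j$ and $\eta_j=2^{-j}/10$ to obtain $h_j,f_j^0,f_j^1$. Let $K_j^\iota$ be the nonempty spectrum of $f_j^\iota$, and put
$$N_j=\max\{|k|:k\in K_j^0\cup K_j^1\}\ge1.$$

Let $\mathcal C\subset(0,1)$ be a Cantor set of positive measure, and let $v\mapsto(\omega_j(v))_{j\ge1}$ be a homeomorphism of $\mathcal C$ onto $\{0,1\}^{\mathbb N}$. For $y\in\mathbb T^n$ and $v\in\mathcal C$ put
$$F_n(y,v)=\prod_{j\le n}f_j^{\omega_j(v)}(y_j),\qquad\Phi_n(y)=\int_{\mathcal C}F_n(y,v)\,dv .$$
The $L^p$ norm of a tensor product is the product of the norms. Hence
$$\sup_{n,v}\|F_n(\cdot,v)\|_{L^p(\mathbb T^n)}<\infty\qquad\text{for every }p<2. \tag{14}$$
Expanding the product gives $\|F_n(\cdot,v)-\prod_{j\le n}h_j(y_j)\|_1\le\prod_j(1+\eta_j)-1<1/4$. Therefore
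$$\|\Phi_n\|_{L^1(\mathbb T^n)}\ge\tfrac34|\mathcal C|. \tag{15}$$

**Step 3: frequencies.** Choose positive numbers $\lambda_1,t_1,\lambda_2,t_2,\dots$ in this order. We require the $\lambda_j$ to be linearly independent over $\mathbb Q$, with
$$N_{j+1}\lambda_{j+1}\le\min\{\lambda_j/8,\ 1/(jt_j)\}.$$
We take $t_n\ge n$ so large that
$$\sup_{z\in\mathbb R}\Big|\int_z^{z+1}G(t_n\lambda_1s,\dots,t_n\lambda_ns)\,ds-\int_{\mathbb T^n}G\,\Big|\le\frac{|\mathcal C|}4 \tag{16}$$
for $G=|\Phi_n|$ and for $G=|F_n(\cdot,v)|^{p_i}$, $i\le n$, $v\in\mathcal C$. These are finitely many continuous functions, so this is possible by the Kronecker–Weyl equidistribution theorem. Our choices give
$$\sum_{i>j}N_i\lambda_i\le\min\{\lambda_j/7,\ 2/(jt_j)\}. \tag{17}$$

**Step 4: the symbol.** By (17), the map $(k_i)\mapsto\sum_ik_i\lambda_i$ is continuous and injective on the compact space $\prod_i(K_i^0\cup K_i^1)$. So for each $j$ the images of $\{k_j\in K_j^0\}$ and $\{k_j\in K_j^1\}$ are disjoint compact sets. Choose a real $\mu_j\in C_c^\infty(\mathbb R)$ equal to $0$ on the first and to $1$ on the second, with all supports in one bounded interval. Also extend each $\omega_j$ to a smooth real function on $[0,1]$.

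Choose $\beta_j>0$ with $\beta_{j+1}\le\beta_j/3$, decreasing so fast that
$$\mu=\sum_j\beta_j\mu_j,\qquad a_0=\sum_j\beta_j\omega_j$$
converge in $C^\infty$. Then $a_0$ is injective on $\mathcal C$. For $v\in\mathcal C$,
$$\mu\Big(\sum_jk_j\lambda_j\Big)=a_0(v)\quad\text{whenever }k_j\in K_j^{\omega_j(v)}\text{ for all }j. \tag{18}$$

Let $\zeta$ be a smooth real function with zero set $\mathcal C$. Put
$$a=a_0+i\zeta,\qquad P(\xi)=|\xi|\,\mu(\xi_1/\xi_2),$$
with $P=0$ on $\{\xi_2=0\}$. Since $\mu$ has compact support, $P$ is smooth away from $0$. For each $\xi\ne0$, the symbol $A=P(\xi)-a(v)|\xi|$ vanishes for at most one $v$. So (ND) holds.

**Step 5: the solutions.** Fix $k_j^\iota\in K_j^\iota$, and for $v\in\mathcal C$ put $s_n(v)=\sum_{j>n}k_j^{\omega_j(v)}\lambda_j$. By (17), $|t_ns_n(v)|\le2/n$. Define $u_n=0$ for $v\notin\mathcal C$, and
$$u_n(x,v)=e\big(t_nx_2+t_ns_n(v)x_1\big)\,F_n(t_n\lambda_1x_1,\dots,t_n\lambda_nx_1,v)\qquad(v\in\mathcal C).$$

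For fixed $v\in\mathcal C$ this is a finite sum of plane waves with frequencies $t_n(\sum_jk_j\lambda_j,1)$, where $k_j\in K_j^{\omega_j(v)}$ for all $j$. By (18), $A(v,D)u_n=0$. The claimed $L^p$ bounds follow from (14) and (16). In particular, (H1) and (H2) hold.

Take $\rho\in C_c^\infty(0,1)$ equal to $1$ on $\mathcal C$. By (15), (16) and the bound on $t_ns_n$,
$$\|u_n^\rho\|_{L^1([0,1]^2)}\ge\tfrac12|\mathcal C|-O(1/n).$$
On the other hand, $u_n^\rho$ equals $e(t_nx_2)$ times a function of $x_1$ that is bounded in $L^1_{\rm loc}$. Hence $u_n^\rho\to0$ in distributions, and no subsequence converges in $L^1_{\rm loc}$. ∎
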